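# A short proof of the Basu–Karisani simplicial replacement theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Basu and Karisani proved that a simplicial complex ℓ-equivalent to a closed semi-algebraic subset of $R^k$ can be computed with complexity $(sd)^{k^{O(\ell)}}$. We give a short proof, including the versions for diagrams and for arbitrary real closed fields. A two-term recursion produces a subset of dimension at most $\ell+1$ that carries the topology through degree $\ell$, and we triangulate that subset. The only algorithms quoted are elimination of one block of quantifiers and classical triangulation in dimension $2\ell+3$.

## 1. Introduction

Let $R$ be a real closed field and $D\subset R$ an ordered domain. The *cost* of an algorithm is its number of arithmetic operations and comparisons in $D$. By computing with fractions, we may assume that $D$ is a field.

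Let $\mathcal P\subset D[x_1,\dots,x_k]$ consist of $s$ polynomials of degree at most $d$. In all bounds we take $k,d\ge2$ and $s\ge 1$. A set is *$\mathcal P$-closed* if it is built from the sets $\{P\ge0\}$ and $\{P\le0\}$, $P\in\mathcal P$, by finite unions and intersections.

**Theorem 1.** *Given $\mathcal P$ and $0\le\ell\le k$, one can compute a simplicial complex $K$ of dimension at most $\ell+1$, together with subcomplexes $K(P\ge0)$ and $K(P\le0)$ for $P\in\mathcal P$, with the following properties. The cost and the number of simplices are at most $(sd)^{k^{O(\ell+1)}}$, and there is a semi-algebraic embedding $h:|K|\to R^k$ such that:*

1. *The given subcomplexes are the preimages under $h$ of $\{P\ge0\}$ and $\{P\le0\}$. So for every $\mathcal P$-closed set $S$ we have $h^{-1}(S)=|K(S)|$, where $K(S)$ is formed by the same unions and intersections as $S$.*
2. *For every $\mathcal P$-closed set $S$, the map $h:|K(S)|\to S$ induces isomorphisms on $H_i(\,\cdot\,;\mathbb Z)$ for $i\le\ell$. If $R=\mathbb R$, it also induces isomorphisms on $\pi_i$ for $i\le\ell$, at all base points.*

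This contains the main theorem of Basu and Karisani [BK, Theorems 1 and 1′]. That theorem takes $\mathcal P$-closed sets $S_0,\dots,S_N$. At cost $(Nsd)^{k^{O(\ell)}}$, it produces a diagram of subcomplexes that is homologically ℓ-equivalent (over $\mathbb R$, ℓ-equivalent) to the diagram $J\mapsto\bigcup_{j\in J}S_j$. This means that the two diagrams are joined by a zigzag of natural maps inducing isomorphisms in degrees at most $\ell$. (For $\ell=0$, read $O(\ell)$ as $O(1)$.) To deduce it, take the subcomplexes $\bigcup_{j\in J}K(S_j)$. The restrictions of $h$ commute with inclusions and give the required natural map.

### Previous work

Triangulation through cylindrical decomposition costs $(sd)^{2^{O(k)}}$ [SS, BPR]. Singly exponential algorithms were found for connectivity by Canny and others (see [C] and [BPR, Chapters 15–16]), for the first Betti number by Basu, Pollack and Roy [BPR2], and for the first $\ell$ Betti numbers by Basu [B].

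The only previous proof of the replacement theorem that I know is the one in [BK]. It repeatedly applies the contractible-cover algorithm of [BPR2], which rests on parametrized roadmaps, over a tower of Puiseux fields. It organizes the covers into a recursively defined poset. It then analyses that poset using homotopy colimits, Vietoris–Begle theorems, a poset fibre theorem and a spectral sequence.

Basu and Percival [BP, Conjecture 1 and the following remark] proposed another route. They conjectured that one can compute subsets $Z^{(n)}\subset S$ of dimension at most $n$ and singly exponential complexity, with $H_i(S,Z^{(n)})=0$ for $i\le n$. They noted that triangulating these sets would give the low Betti numbers, and they constructed such sets for $n\le1$.

### What is new

We construct such subsets for every $n$, for homotopy as well as homology, and for all $\mathcal P$-closed sets at once. The construction is the pair of formulas (1) and (2) in Section 5. It uses none of the machinery of [BK] listed above and no roadmap algorithm. The conclusion is also somewhat stronger than in [BK]: a single embedding replaces the zigzag, and it respects intersections as well as unions.

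Several ingredients have familiar sources. Sweeping with recursion into special fibres is the idea of Canny's roadmaps and of Lefschetz pencils. Lemma 3 is a variant of the perturbation argument of Basu and Vorobjov [BV], combined with Ehresmann's flow argument. The coordinate changes come from the classical proof of triangulability. All of these steps are proved below.

## 2. Standard tools

The *size* of a finite family of polynomials is the maximum of its cardinality, the degrees of its members, and 2. We quote two algorithms.

**Elimination** [BPR, Theorem 14.16]. Let $E$ be defined by an existential formula with $\nu\ge2$ variables in all, using a family of size $\sigma$. A quantifier-free description of $E$ can be computed with cost and size $\sigma^{\nu^{O(1)}}$.

If $E$ has empty interior, this yields, within the same bounds, a *nonzero polynomial vanishing on $E$*. Take the product of the nonzero polynomials in the description: a point of $E$ where none of them vanishes would be an interior point. Recall also that a nonzero polynomial of degree $\delta$ in $\nu$ variables is nonzero at some point of $\{0,\dots,\delta\}^\nu$. We refer to finding such a point as *grid search*.

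**Triangulation** [SS; BPR, Theorem 5.43 and Chapter 11]. Let a closed bounded subset of $R^\nu$ and some closed subsets of it be described by a family of size $\sigma$. A semi-algebraic triangulation in which these subsets are subcomplexes can be computed with cost and number of simplices $\sigma^{2^{O(\nu)}}$.

We also use two qualitative theorems [BCR, Theorems 9.6.2 and 9.3.2]. *Sard's theorem* says that the set of critical values of a polynomial map has empty interior. *Hardt's theorem* says that a semi-algebraic family of sets, or of pairs of sets, is semi-algebraically trivial over each piece of some finite semi-algebraic partition of the parameter space.

Our algorithms and dimension bounds hold over any $R$. Homotopy-theoretic statements concern $R=\mathbb R$; we transfer their homological consequences at the end.

An *equivalence* is a weak homotopy equivalence. A pair $(X,A)$ is *$n$-connected* if every map $(\Delta^i,\partial\Delta^i)\to(X,A)$ with $0\le i\le n$ is homotopic, as a map of pairs, to a map into $A$. Every pair is $(-1)$-connected. For $n\ge0$, the condition says that $\pi_i(A)\to\pi_i(X)$ is bijective for $i<n$ and surjective for $i=n$, at all base points. It implies the same for $H_i$. If $(X,Y)$ and $(Y,A)$ are $n$-connected, so is $(X,A)$. See [H, §4.1].

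The following facts are well known. We include their proofs.

**Lemma 2.**

(a) *Let $Y,Z$ be compact semi-algebraic sets. If $(Z,Y\cap Z)$ is $n$-connected, so is $(Y\cup Z,Y)$. In particular, if $Y\cap Z\subset Z$ is an equivalence, so is $Y\subset Y\cup Z$.*

*Now let $(Z^t)_{t>0}$ be an increasing family of compact sets whose total space $\mathcal Z=\{(t,x):x\in Z^t\}$ is semi-algebraic.*

(b) *If the inclusions of both end fibres in the part of $\mathcal Z$ over $[t,t']$ are equivalences, then $Z^t\subset Z^{t'}$ is an equivalence.*

(c) *The inclusion of $Z^0=\bigcap_{t>0}Z^t$ in $Z^t$ is an equivalence for all small $t>0$.*

*Proof.* (a) Triangulate $Y\cup Z$ with $Y$ and $Z$ as subcomplexes. By the compression lemma [H, Lemma 4.6], the $n$-skeleton of $Z$ can be deformed within $Z$ into $Y\cap Z$, keeping $Y\cap Z$ fixed. Extend this by the identity on $Y$ and use cellular approximation.

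(b) The inclusion is the composite of the inclusion of the fibre over $t$ with the retraction $(r,x)\mapsto(t',x)$ onto the fibre over $t'$. Both maps are equivalences.

(c) By Hardt's theorem and (b), $Z^t\subset Z^{t'}$ is an equivalence whenever $0<t<t'$ and $t'$ is small. Fix such a $t'$. By triangulation, $Z^0$ is a deformation retract of a neighbourhood $V$ in $Z^{t'}$. By compactness, $Z^t\subset V$ for some $0<t<t'$. In the chain $Z^0\subset Z^t\subset V\subset Z^{t'}$, both two-step inclusions are equivalences. Hence so is the middle inclusion, and then so are all the others. ∎

## 3. Discriminants

Let $p_j:R^k\to R^j$ be the projection to the first $j$ coordinates. For $Y\subset R^k$ and a subset or point $I$ of $R^j$, write $Y_I=Y\cap p_j^{-1}(I)$.

Call $g\in\mathbb R[x_1,\dots,x_j]$ a *$j$-discriminant* of a family $\mathcal F$ if the following holds. Whenever $Y$ is $\mathcal F$-closed, $I=[u,v]\subset\mathbb R^j$ is a segment containing no zero of $g$, and $Y_I$ is compact, the inclusion $Y_u\subset Y_I$ is an equivalence.

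**Lemma 3.** *Given $\mathcal F\subset D[x_1,\dots,x_k]$ of size $\sigma$ and $1\le j\le k$, one can compute a nonzero polynomial $\operatorname{Disc}_j(\mathcal F)\in D[x_1,\dots,x_j]$, with cost and degree $\sigma^{k^{O(1)}}$. If $R=\mathbb R$, it is a $j$-discriminant of $\mathcal F$.*

*Proof.* Write $\mathcal F=\{f_1,f_2,\dots\}$. For each nonempty set $J$ of at most $k$ indices, consider the map
$$
(p_j,(f_i)_{i\in J}):R^k\to R^j\times R^J .
$$
Its critical points are those where the differentials of its components are linearly dependent. Its set of critical values is therefore defined by an existential formula in $O(k)$ variables, and has empty interior by Sard's theorem. Compute a nonzero polynomial $G_J(b,e)$ vanishing on this set, where $b\in R^j$ and $e\in R^J$.

Expand each $G_J$ in the variables $e$, with coefficients in $D[b]$. Let $g=\operatorname{Disc}_j(\mathcal F)$ be the product of all nonzero coefficients of all the $G_J$. There are $\sigma^{k^{O(1)}}$ factors, each of degree $\sigma^{k^{O(1)}}$, which gives the bounds.

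Now let $R=\mathbb R$, and let $Y$ and $I=[u,v]$ be as in the definition. We may assume $u\neq v$.

*Transversality.* Choose an integer $M\ge2$ larger than every $\deg G_J$, and put $\varepsilon_i=t^{M^i}$ for $t>0$. The substitution $e_i=\pm\varepsilon_i$ turns distinct $e$-monomials of $G_J$ into distinct powers of $t$, up to sign. Hence, uniformly for $b\in I$,
$$
G_J\bigl(b,(\pm\varepsilon_i)_{i\in J}\bigr)=t^w\bigl(\pm c(b)+O(t)\bigr)
$$
for some integer $w$ and some factor $c$ of $g$. For small $t$, this is nonzero for all $b\in I$, all $J$ and all signs. Put $\Gamma_i=\{|f_i|=\varepsilon_i\}$. It follows that for small $t$:

> (∗) At each $x\in p_j^{-1}(I)$, the differentials $dx_1,\dots,dx_j$, together with the $df_i$ for which $x\in\Gamma_i$, are linearly independent.

Indeed, if they were dependent, there would be a dependence involving at most $k$ of the $df_i$, and the corresponding $G_J$ would vanish.

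*Thickening.* In a formula for $Y$, replace $f_i\ge0$ by $f_i\ge-\varepsilon_i$ and $f_i\le0$ by $f_i\le\varepsilon_i$. Call the resulting set $Y^t$. Fix a closed ball $B$ containing $Y_I$ in its interior. The compact sets $(Y^t)_I\cap B$ decrease to $Y_I$ as $t\to0$.

Using Lemma 2(c), fix $t$ so small that (∗) holds, the set $Z=(Y^t)_I\cap B$ misses $\partial B$, and both $Y_I\subset Z$ and $Y_u\subset Z_u$ are equivalences. It remains to show that $Z$ deformation retracts onto $Z_u$.

*Flowing.* Each $x\in Z$ has an open neighbourhood in $B$ that meets only those $\Gamma_i$ which contain $x$. By (∗), after shrinking, this neighbourhood carries a smooth vector field $\xi$ with $dp_j(\xi)=u-v$ and $df_i(\xi)=0$ for those $i$. A partition of unity gives a field $\xi$ on an open set $U$, with $Z\subset U\subset B$, such that $dp_j(\xi)=u-v$ everywhere and $df_i(\xi)=0$ near $\Gamma_i\cap U$.

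The signs of all $f_i\pm\varepsilon_i$ are then constant along trajectories. So a trajectory starting in $Z$ remains in this compact set while its projection moves at constant speed along $I$ to $u$. Stopping each trajectory over $u$ gives the deformation retraction. ∎

## 4. Sweeping gains one degree of connectivity

**Lemma 4.** *Let $A\subset X$ be compact semi-algebraic sets, $C\subset\mathbb R$ a finite set, and $n\ge0$. Let subscripts denote preimages under a fixed coordinate function $X\to\mathbb R$. Suppose that:*

1. *every pair $(X_t,A_t)$, $t\in\mathbb R$, is $(n-1)$-connected;*
2. *for every compact interval $I$ disjoint from $C$ and each endpoint $u$ of $I$, the inclusions $X_u\subset X_I$ and $A_u\subset A_I$ are equivalences.*

*Then $(X,A\cup X_C)$ is $n$-connected.*

*Proof.* Let $I=[u,v]$, with $u<v$, be disjoint from $C$. Put
$$
E=X_u\cup A_I,\qquad E'=X_u\cup A_I\cup X_v .
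$$
By Lemma 2(a), $X_u\subset E$ is an equivalence, and hence so is $E\subset X_I$. By Lemma 2(a) again, $(E',E)$ is $(n-1)$-connected. Thus the composite
$$
\pi_i(E)\to\pi_i(E')\to\pi_i(X_I)
$$
is bijective, and its first map is surjective for $i<n$. Its second map is therefore always surjective, and is bijective for $i<n$. (For $n\ge1$, every component of $E'$ meets $E$, so base points in $E$ suffice.) Hence $(X_I,E')$ is $n$-connected.

Let $Q$ be the closed $\delta$-neighbourhood of $C$. For small $\delta>0$, the inclusion $A\cup X_C\subset A\cup X_Q$ is an equivalence by Lemma 2(c). The space $X$ is the union of $A\cup X_Q$ and finitely many sets $X_I$, where the $I$ are the closures of the components of $\mathbb R\setminus Q$. Here we cut off the unbounded intervals beyond the image of $X$. These sets $X_I$ are disjoint, and each meets $A\cup X_Q$ exactly in its subset $E'$. By Lemma 2(a), $(X,A\cup X_Q)$ is $n$-connected, and the lemma follows. ∎

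## 5. The skeleton

**Proposition 5.** *Given $\mathcal F\subset D[x_1,\dots,x_k]$ of size $\sigma$ and $1\le m\le k+1$, one can compute a description of a closed semi-algebraic set $W\subset R^k$ of dimension at most $m$, with cost and size $\sigma^{k^{O(m)}}$. If $R=\mathbb R$, then $(S,S\cap W)$ is $m$-connected for every compact $\mathcal F$-closed set $S$.*

*Proof.* **Construction.** We work in rounds $j=k,k-1,\dots,1$. In round $j$, compute for $0\le n\le m$ the polynomials
$$
g_{j,n}=\operatorname{Disc}_j(\mathcal F_{j,n}),\qquad\text{where }\ 
\mathcal F_{j,n}=\mathcal F\cup\{g_{i,r}: i>j,\ r<n\}. \tag{1}
$$

End the round with a linear change of coordinates. By grid search, find $a\in\mathbb Z^{j-1}$ such that the top-degree form of $\prod_n g_{j,n}$ is nonzero at $(a,1)$. Substitute $x_i+a_ix_j$ for $x_i$, for all $i<j$, in $\mathcal F$ and in every polynomial computed so far. The leading coefficient of $\prod_n g_{j,n}$ in $x_j$ is now a nonzero constant.

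After the last round, we have for all $j$ and $n$:

* **(A)** For every $b\in R^{j-1}$, the polynomial $g_{j,n}(b,\cdot)$ has finitely many roots.
* **(B)** If $R=\mathbb R$, then $g_{j,n}$ is a $j$-discriminant of $\mathcal F_{j,n}$.

Property (A) survives the later rounds because their substitutions involve only $x_1,\dots,x_{j-1}$. Property (B) is invariant under every invertible linear change of $x_1,\dots,x_j$, since such a change takes segments to segments.

We work in the final coordinates, and change back at the end. Set $W_{j,-1}=\emptyset$ for all $j$, and $W_{k,n}=R^k$ for $n\ge0$. For $0\le n\le m$, define
$$
W_{j-1,n}=W_{j,n-1}\ \cup\ \bigl(W_{j,n}\cap\{g_{j,n}=0\}\bigr). \tag{2}
$$
In words: sweep the $(n-1)$-skeleta of the fibres along the $x_j$-axis, and add the $n$-skeleta of finitely many special fibres. Output $W=W_{0,m}$.

Two properties follow from (2) by downward induction on $j$. First, $W_{j,n-1}$ is $\mathcal F_{j,n}$-closed. Second, $W_{j,n-1}\subset W_{j,n}$; the inductive step is $W_{j-1,n-1}\subset W_{j,n-1}\subset W_{j-1,n}$.

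**Cost.** Although there are $k$ rounds, the calls to Lemma 3 are nested only $m+1$ deep, because (1) uses only indices $r<n$. Precisely, let $\sigma_n$ be the size of $\mathcal F\cup\{g_{i,r}:1\le i\le k,\ r<n\}$. Linear changes of coordinates do not affect it. This family contains $\mathcal F_{j,n}$ for every $j$, so Lemma 3 gives
$$
\sigma_0=\sigma,\qquad \sigma_{n+1}\le\sigma_n^{\,k^c}
$$
for an absolute constant $c$. Hence $\sigma_{m+1}\le\sigma^{k^{c(m+1)}}$. Each of the $k(m+1)$ calls and $k$ coordinate changes costs at most $\sigma_{m+1}^{k^{O(1)}}$. The formula for $W$ obtained from (2) has at most $2^k$ atoms.

**Correctness.** We prove the following by downward induction on $j$. The case $j=0$, $n=m$ is the proposition.

> For all $b\in R^j$ and $-1\le n\le m$, the fibre $(W_{j,n})_b$ has dimension at most $n$. If $R=\mathbb R$ and $S$ is compact and $\mathcal F$-closed, then $\bigl(S_b,(S\cap W_{j,n})_b\bigr)$ is $n$-connected.

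This is trivial when $j=k$ or $n=-1$. Assume it for $j$, and let $b\in R^{j-1}$ and $n\ge0$. By (A), the set $C$ of roots of $g_{j,n}(b,\cdot)$ is finite.

By (2), $(W_{j-1,n})_b$ is the union of a one-parameter family of sets of dimension at most $n-1$ and finitely many sets of dimension at most $n$. So its dimension is at most $n$.

Now let $R=\mathbb R$, and put
$$
X=S_b,\qquad A=(S\cap W_{j,n-1})_b,\qquad A'=(S\cap W_{j,n})_b .
$$
Then $A\subset A'\subset X$. Slice these compact sets by the coordinate $x_j$. By (2), we must show that $(X,A\cup A'_C)$ is $n$-connected.

By induction, each $(X_t,A_t)$ is $(n-1)$-connected. Both $S$ and $S\cap W_{j,n-1}$ are $\mathcal F_{j,n}$-closed, so (B), applied to the segments $\{b\}\times I$, gives the second hypothesis of Lemma 4. Therefore $(X,A\cup X_C)$ is $n$-connected.

Also by induction, $(X_C,A'_C)$ is a finite disjoint union of $n$-connected pairs. Since $X_C\cap(A\cup A'_C)=A'_C$, Lemma 2(a) shows that $(A\cup X_C,\ A\cup A'_C)$ is $n$-connected. Transitivity completes the induction. ∎

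## 6. Proof of Theorem 1

Put $m=\ell+1$. Throughout, $S$ is an arbitrary $\mathcal P$-closed set. The computation does not depend on $S$.

**Step 1: restrict to a ball.** Let $B^r=\{x:|x|^2\le r\}$. In the variables $(r,x_1,\dots,x_k)$, compute
$$
\operatorname{Disc}_1\bigl(\mathcal P\cup\{r-|x|^2\}\bigr)=c_0+c_1r+\dots+c_qr^q,\qquad c_q\ne0 .
$$
The number $\rho=1+\sum_i|c_i/c_q|$ exceeds all its roots.

Suppose $R=\mathbb R$, and apply the discriminant property to the set $\{(r,x):x\in S\cap B^r\}$. By Lemma 2(b), $S\cap B^\rho\subset S\cap B^r$ is an equivalence for every $r>\rho$. Every compact subset of $S$ lies in some $B^r$, so $S\cap B^\rho\subset S$ is an equivalence.

**Step 2: take the skeleton.** Apply Proposition 5 to $\mathcal P\cup\{\rho-|x|^2\}$, and put $T=W\cap B^\rho$. This set is closed and bounded, has dimension at most $m$, and is described by a family of size $(sd)^{k^{O(m)}}$. Proposition 5 for the set $S\cap B^\rho$, together with Step 1, shows that
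$$
(S,\ S\cap T)\ \text{ is }(\ell+1)\text{-connected when }R=\mathbb R. \tag{3}
$$
So over $\mathbb R$, the inclusion $S\cap T\subset S$ induces isomorphisms on $\pi_i$ and $H_i$ for $i\le\ell$.

**Step 3: project and triangulate.** The linear maps $L:R^k\to R^{2m+1}$ that are not injective on $T$ form the projection of the set
$$
\{(L,x,y):\ x,y\in T,\ x\ne y,\ L(x-y)=0\}.
$$
For fixed $x\ne y$, the last condition imposes $2m+1$ independent linear equations on $L$. So this set has dimension at most $2m+(2m+1)(k-1)$, which is less than $(2m+1)k$. Its projection therefore has empty interior.

Elimination, in $O(k^2)$ variables, gives a nonzero polynomial vanishing on all these maps. Grid search then gives an integer matrix $L$ that is injective on $T$. Since $T$ is closed and bounded, $L:T\to L(T)$ is a semi-algebraic homeomorphism onto a closed bounded set.

By elimination, describe $L(T)$ and its closed subsets $L(T\cap\{P\ge0\})$ and $L(T\cap\{P\le0\})$, for $P\in\mathcal P$. All costs and sizes so far are $(sd)^{k^{O(m)}}$. Triangulate these sets together in $R^{2m+1}$. The cost and the number of simplices are
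$$
\Bigl((sd)^{k^{O(m)}}\Bigr)^{2^{O(m)}}=(sd)^{k^{O(m)}} .
$$
This gives $K$ and its subcomplexes. Let $h:|K|\to T$ be the triangulation followed by $(L|_T)^{-1}$. Part 1 of the theorem holds by construction, and $h$ maps $|K(S)|$ homeomorphically onto $S\cap T$. For $R=\mathbb R$, part 2 follows from (3).

**Step 4: other real closed fields.** It remains to show that $S\cap T\subset S$ induces isomorphisms on $H_i$, $i\le\ell$, over any $R$.

Fix $k,s,d,\ell$ and the Boolean shape of the formula for $S$. Regard the coefficient vector $z$ of $\mathcal P$ as a parameter. Steps 1 and 2 perform a bounded number of field operations and sign tests, starting from $z$ and integers, in the same way over every $R$. Hence the family of pairs $\bigl(S(z),\,S(z)\cap T(z)\bigr)$ is defined by formulas over $\mathbb Q$ that do not depend on $R$.

Apply Hardt's theorem to this family over the field of real algebraic numbers. By the Tarski–Seidenberg principle, the partition and the trivializations extend to $R$. So every pair in the family over $R$ is semi-algebraically homeomorphic to the pair at some real algebraic parameter $z'$.

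Semi-algebraic homology is functorial, is naturally invariant under real closed field extension, and equals singular homology over $\mathbb R$ [DK; BPR, Chapter 6]. The assertion therefore follows from (3) at the parameter $z'$. ∎

**Remark.** The same proof applies to each of the nested sets $Z^{(n)}=S\cap B^\rho\cap W_{0,n}$, for $0\le n\le m$. The set $Z^{(n)}$ has dimension at most $n$, satisfies $H_i(S,Z^{(n)})=0$ for $i\le n$, and has description size $(sd)^{k^{O(n+1)}}$. This gives the filtration conjectured in [BP], within the running time conjectured there. That conjecture also asks for the sharper exponent $O(k^{n+1})$ in the description size, which we do not prove.
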